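# Sticky disks and three points on a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly, Gortler and Theran proved that a packing of $n$ disks with generic radii has at most $2n-3$ contacts, and that it is rigid exactly when it has $2n-3$. We give a short proof of their full theorem. A minimal linear dependence among the contact constraints has a disk with at most three contacts. Differentiating with respect to that disk's radius shows that its contact points are affinely dependent. This is impossible for three or fewer distinct points of a circle.

## 1. The theorem

A *packing* consists of $n\ge 2$ closed disks $D_i$, with centers $p_i\in\mathbb R^2$ and radii $r_i>0$, such that $|p_i-p_j|\ge r_i+r_j$ for $i\ne j$. The pairs $ij$ for which equality holds are the edges of the *contact graph* $G$. The radii are *generic* if they are algebraically independent over $\mathbb Q$. They have *generic ratios* if $r_1/r_n,\dots,r_{n-1}/r_n$ are algebraically independent over $\mathbb Q$.

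A *flex* is a continuous motion through packings that preserves the radii and the contacts in $G$. The packing is *rigid* if every flex is a rigid motion, and *flexible* otherwise.

An *infinitesimal flex* is a vector $v\in(\mathbb R^2)^n$ with $(p_i-p_j)\cdot(v_i-v_j)=0$ for every edge $ij$. It is *trivial* if $v_i=a+bJp_i$ for some $a\in\mathbb R^2$ and $b\in\mathbb R$, where $J$ is rotation by $90^\circ$. The packing is *infinitesimally rigid* if all its infinitesimal flexes are trivial, and *infinitesimally flexible* otherwise.

**Theorem** (Connelly–Gortler–Theran [3]). *Consider a packing of $n$ disks whose radii are generic or have generic ratios. Let its contact graph $G$ have $m$ edges.*

1. *$G$ is planar and Laman-sparse: every subgraph on $s\ge2$ vertices has at most $2s-3$ edges. In particular, $m\le 2n-3$.*
2. *If $m=2n-3$, the packing is rigid and infinitesimally rigid.*
3. *If $m<2n-3$, the packing is flexible and infinitesimally flexible.*

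### Previous work

The substance of the theorem is that the linearized contact constraints are independent. The proof in [3] establishes this in four steps.

- A geometric lemma of Cauchy–Alexandrov type shows that an "edge-length equilibrium stress" changes sign at least four times around each vertex of its support.
- Cauchy's index lemma, which rests on Euler's formula, rules this out in a plane graph.
- Hence the packings with contact graph $G$ and variable radii form a manifold of dimension $3n-m$.
- A semi-algebraic Sard theorem, with quantifier elimination to control the field of definition, is applied to the projection from this manifold to the radii.

As recorded in [3], Bowers, Bowers and Pratt independently found a similar sign-counting argument. Dewar's extension to convex bodies [5] also uses the sign count, and Connelly and Zhang [4] quote the resulting rank statement from [3]. A related theorem on jammed packings in a torus [2] relies on Guo's results on circle patterns. The proof in [3] is the simplest earlier proof that I know.

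### What is new

We replace all four steps by the short proof in Section 3. The idea is to pass to a *minimal* dependence, where it is enough to examine one vertex of degree at most three. The argument uses no signs, no planarity, no manifold of packings with variable radii, and no real algebraic geometry. Because it does not use planarity, it also answers a question from [3] about overlapping disks (Section 5).

The individual ingredients are classical. Counting to find a vertex of degree at most three is standard in rigidity theory, as in Laman's work [6]. Derivations are the usual algebraic substitute for Sard's theorem. Equations (2) and (3) below are, up to normalization, those that define edge-length equilibrium stresses in [3]. The passage from independence to rigidity is the standard argument of Asimow and Roth [1], which we include for completeness.

## 2. Three elementary facts

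For each edge $ij$, define a unit vector and a linear form on $(\mathbb R^2)^n$ by
$$
u_{ij}=\frac{p_i-p_j}{r_i+r_j},\qquad L_{ij}(v)=u_{ij}\cdot(v_i-v_j).
$$
The form $L_{ij}=L_{ji}$ is the differential at $p$ of the length of the edge $ij$. The common kernel of these forms is the space of infinitesimal flexes.

**(A) Maxwell's count.** *A nonempty set of edges on $s$ vertices whose forms are linearly independent has at most $2s-3$ members.*

Indeed, the forms involve only $2s$ variables and vanish on the trivial infinitesimal flexes of these vertices. Those flexes form a space of dimension $3$, since the ends of an edge are distinct points.

**(B) Distinct contacts.** *For fixed $k$, the vectors $u_{kj}$ are distinct.*

Indeed, if $u_{kj}=u_{kl}$ with $j\neq l$, then $|p_j-p_l|=|r_j-r_l|<r_j+r_l$, so $D_j$ and $D_l$ overlap.

**(C) Differentiating with respect to a generic number.** *Let $K\subset\mathbb R$ be a finitely generated field containing algebraically independent numbers $r_1,\dots,r_n$. For each $k$ there is a map $\partial:K\to K$ with*
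$$
\partial(x+y)=\partial x+\partial y,\qquad \partial(xy)=x\,\partial y+y\,\partial x,\qquad \partial r_k=1,\qquad \partial r_i=0\quad(i\ne k).
$$

This is a textbook fact [7, Ch. VIII, §5], and its proof is implicit differentiation. Extend $r_1,\dots,r_n$ to a transcendence basis of $K$. On the rational function field $F$ generated by this basis, let $\partial=\partial/\partial r_k$. By the primitive element theorem, $K=F[\alpha]$ for some $\alpha$, whose minimal polynomial $g$ satisfies $g'(\alpha)\ne0$. For $h\in F[X]$, let $h^\partial$ be obtained by applying $\partial$ to the coefficients, and set
$$
\partial\bigl(h(\alpha)\bigr)=h^\partial(\alpha)-h'(\alpha)\,\frac{g^\partial(\alpha)}{g'(\alpha)}.
$$
As a function of $h$, the right side obeys the sum and product rules. It vanishes for $h=g$, and hence for every multiple of $g$. So $\partial$ is well defined on $K$ and has the stated properties.

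## 3. The main step

**Proposition.** *If the radii are generic, then the forms $L_{ij}$, for $ij$ an edge of $G$, are linearly independent.*

*Proof.* Suppose not, and let $H$ be a minimal set of edges whose forms are dependent. Then
$$
\sum_{ij\in H}\omega_{ij}L_{ij}(v)=0\qquad\text{for all }v\in(\mathbb R^2)^n,\tag{1}
$$
where the real coefficients $\omega_{ij}=\omega_{ji}$ are all nonzero. Let $s$ be the number of vertices that $H$ covers. By minimality and (A), $|H|-1\le 2s-3$, so the average degree in $H$ is less than $4$. Choose a vertex $k$ whose set $N$ of neighbors in $H$ has one, two or three elements.

First, in (1), let $v_k$ be arbitrary and let all other $v_i$ be zero. This gives
$$
\sum_{j\in N}\omega_{kj}\,u_{kj}=0.\tag{2}
$$

Second, take $\partial$ from (C) for this $k$, on the field generated by the radii and the coordinates of the centers. Put $v_i=\partial p_i$, coordinate by coordinate. For each edge $ij$, applying $\partial$ to $|p_i-p_j|^2=(r_i+r_j)^2$ gives
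$$
(p_i-p_j)\cdot(v_i-v_j)=(r_i+r_j)(\partial r_i+\partial r_j).
$$
Thus $L_{ij}(v)=\partial r_i+\partial r_j$, which is $1$ for edges at $k$ and $0$ for all other edges. With this $v$, (1) becomes
$$
\sum_{j\in N}\omega_{kj}=0.\tag{3}
$$

Equations (2) and (3) say that the points $u_{kj}$, $j\in N$, are affinely dependent. But by (B) they are at most three distinct points of the unit circle. Such points are affinely independent, because a line meets a circle at most twice. This is a contradiction. ∎

## 4. Proof of the Theorem

All the conclusions are invariant under scaling. If the ratios are generic, scale the packing so that $r_n$ is transcendental over the countable field that the ratios generate. The radii are then generic, so the Proposition applies.

**Sparsity and infinitesimal flexes.** Laman-sparsity follows from the Proposition and (A). The space of infinitesimal flexes has dimension $2n-m$, and the trivial ones form a subspace of dimension $3$. So the packing is infinitesimally rigid exactly when $m=2n-3$.

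**Flexes.** Choose coordinates with $p_1=0$ and $p_2$ on the positive $x$-axis. Let
$$
W=\{q\in(\mathbb R^2)^n: q_1=0,\ q_2\text{ lies on the }x\text{-axis}\}.
$$
This subspace has dimension $2n-3$ and is complementary to the trivial infinitesimal flexes. Hence the forms $L_{ij}$ remain independent on $W$. By the implicit function theorem, the set
$$
Z=\{q\in W: |q_i-q_j|=r_i+r_j\text{ for all edges }ij\}
$$
is, near $p$, a manifold of dimension $2n-3-m$. Its points near $p$ are packings, because the inequalities for non-edges are strict at $p$.

If $m=2n-3$, then $p$ is isolated in $Z$. Given a flex $q(t)$, apply at each time the orientation-preserving isometry that takes $q_1(t)$ to $0$ and $q_2(t)$ to the positive $x$-axis. The result is a continuous path in $Z$ starting at $p$, so it is constant. Thus the packing is rigid.

If $m<2n-3$, then $Z$ contains a nonconstant path of packings starting at $p$. At most four points of $W$ are congruent to $p$, so this flex is not a rigid motion. Thus the packing is flexible.

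**Planarity.** Draw each edge $ij$ as the segment $p_ip_j\subset D_i\cup D_j$. This segment meets no third disk $D_k$. For suppose that a point $x$ of the segment lies in $D_k$ and, say, in $D_i$. Then
$$
r_i+r_k\le|p_i-p_k|\le|p_i-x|+|x-p_k|\le r_i+r_k.
$$
Equality throughout makes $ik$ an edge with $u_{ik}=(p_i-x)/r_i=u_{ij}$, contrary to (B). So no edge passes through a third center, and edges with no common end are disjoint. Edges with a common end meet only there, again by (B). ∎

## 5. Remarks

**Overlapping disks.** In [3, §5.2] the authors ask whether the theorem remains true when the packing inequalities are dropped, so that only the equations $|p_i-p_j|^2=(r_i+r_j)^2$ are imposed on the edges of a graph $G$.

In this generality the answer is no. Take any eight generic positive radii. Put $p_i=(r_i,0)$ for $i\le4$ and $p_j=(-r_j,0)$ for $j\ge5$. The equations hold on all $16$ edges of $K_{4,4}$, whereas $2n-3=13$.

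However, coincident contact points are the only obstruction. The Proposition uses the packing inequalities only through (B). Suppose that the radii are positive and generic, that $G$ has an edge, and that the edges at each vertex have distinct contact points. Then every conclusion of the Theorem other than planarity holds, with overlaps allowed both initially and during flexes. The proof is unchanged if we number the vertices so that $12$ is an edge, which keeps $q_1(t)\ne q_2(t)$.

**One exceptional polynomial.** It is noted in [3] that the radii need only avoid a proper algebraic set defined over $\mathbb Q$. This also follows from the Proposition. For fixed $n$, consider the radius vectors for which some packing has dependent forms. By the Tarski–Seidenberg theorem, they form a set described by sign conditions on finitely many nonzero rational polynomials. The set contains no generic point, so it has empty interior. It therefore lies in the zero set of the product of those polynomials.

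**Scope.** The longer argument in [3] also shows that the space of packings with a given contact graph is smooth at non-generic radii. That statement is not part of the Theorem, and we neither use nor reprove it.
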